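\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\a{\mathbf{a}}
\def\g{\mathbf{g}}
\def\u{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\bD{\mathbf{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\tm{\widetilde m_0}
\def\eps{\varepsilon}
\def\op{\mathrm{op}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\Oprec{O_{\prec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
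\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A martingale proof of the anisotropic local law]{A martingale proof of the anisotropic local law\\ under quadratic-form concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K=\frac1N\sum_{i=1}^N\x_i\x_i^\top\in\R^{n\times n}$, $n\asymp N$, be formed from independent centered vectors of covariance $\Sigma$ that satisfy $|\x_i^\top A\x_i-\Tr\Sigma A|\prec\|A\|_F$. Ma and Misiakiewicz (2026) proved that the resolvent of $K$ obeys the optimal anisotropic local law
\[
 \big|\u^*\big((K-z)^{-1}+(z+z\tm(z)\Sigma)^{-1}\big)\bv\big|\prec\sqrt{\frac{\Im\tm(z)}{N\eta}}+\frac1{N\eta},\qquad \eta=\Im z.
\]
We give a short, self-contained proof of their theorem. It covers every block of the linearized resolvent and applies to a larger class of spectral domains.

The columns are revealed in order, and each column not yet revealed is represented by a fixed complex multiple of $\Sigma$. This joins the deterministic equivalent to the resolvent in $N$ Sherman--Morrison steps whose increments are nearly martingale differences. The averaged and anisotropic laws then follow together from Burkholder's inequality and a discrete Gr\"onwall argument. No stochastic calculus, Green function comparison, fluctuation averaging, stability analysis or bootstrap in the spectral scale is needed.
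\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}

Consider a data matrix $X=[\x_1,\ldots,\x_N]\in\R^{n\times N}$ with $n\asymp N$, whose columns are independent, have mean zero and share a covariance matrix $\Sigma$. Its sample covariance and Gram matrices are
\[
 K=N^{-1}XX^\top,\qquad \widetilde K=N^{-1}X^\top X.
\]
On macroscopic scales their spectra follow the deformed Marchenko--Pastur law \cite{MP67,SB95}. Finer information is carried by the resolvent $R(z)=(K-z)^{-1}$ at points $z=E+i\eta$ with $\eta$ almost as small as $N^{-1}$. The \emph{anisotropic local law} is the estimate
\begin{equation}\label{eq:intro-law}
 |\u^*(R(z)-\Pi(z))\bv|\prec\Psi(z)
\end{equation}
for deterministic unit vectors $\u,\bv$, where
\begin{equation}\label{eq:Pi-Psi}
 \Pi(z)=-\big(z+z\tm(z)\Sigma\big)^{-1},\qquad
 \Psi(z)=\sqrt{\frac{\Im\tm(z)}{N\eta}}+\frac1{N\eta}.
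\end{equation}
The function $\tm$ solves the Marchenko--Pastur equation \eqref{eq:MP}, and $\prec$ is defined in Section~\ref{sec:notation}.

Knowles and Yin \cite{KY17} proved \eqref{eq:intro-law} for columns that are linear images of vectors with independent entries. Fan, Ma, Paquette and Wang \cite{FMPW26} replaced this structure by the hypothesis
\begin{equation}\label{eq:intro-qf}
 |\x_i^\top A\x_i-\Tr\Sigma A|\prec\|A\|_F\qquad\text{for deterministic }A.
\end{equation}
They obtained the averaged law from \eqref{eq:intro-qf}, and the anisotropic law under a further condition on cumulant tensors. Ma and Misiakiewicz \cite{MM26} showed that the cumulant condition is unnecessary.

The proof in \cite{MM26} has several layers. An Ornstein--Uhlenbeck flow transports the estimate along a characteristic, and a high-moment comparison removes the Gaussian component that the flow creates. These two steps alternate inside a bootstrap on the spectral scale. They rely on an averaged law, which has its own proof by fluctuation averaging and stability of a self-consistent equation. The hypothesis \eqref{eq:intro-qf}, on the other hand, says just what one needs in order to control a single rank-one update of a resolvent. This suggests looking for a proof that consists of rank-one updates only.

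\subsection{Main contributions}

We give such a proof. The precise statement is Theorem~\ref{thm:main}, which contains the main theorem of Ma and Misiakiewicz \cite[Theorem~2.4]{MM26}.

\begin{theorem}[Anisotropic local law, informal version]
Assume \eqref{eq:intro-qf}, polynomial bounds on the moments of $\|\x_i\|_2$, and that $\|\Sigma\|_\op$ and $N^{-1}\Tr\Sigma$ are of order one. Then \eqref{eq:intro-law} holds on every vertically closed spectral domain on which $|z|$, $|\tm(z)|$ and $\|\Pi(z)\|_\op$ are of order one. The same estimate holds for all four blocks of the linearized resolvent, simultaneously in $z$.
\end{theorem}

The proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof} and quotes no local law. Apart from the definition of $\tm$, it uses three standard results: Burkholder's inequality, the matrix Chernoff inequality and the Schwarz--Pick lemma. Each is stated where it is applied.

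\subsection{Technical contribution}

Put $b=-z\tm(z)$, so that $\Pi=(b\Sigma-z)^{-1}$. We study the matrices
\begin{equation}\label{eq:intro-G}
 G_k=\Big(\frac1N\sum_{i\le k}\x_i\x_i^\top+\Big(1-\frac kN\Big)b\Sigma-z\Big)^{-1},\qquad 0\le k\le N,
\end{equation}
which start at $G_0=\Pi$ and end at $G_N=R$. Step $k$ exchanges $b\Sigma/N$ for $\x_k\x_k^\top/N$. The Marchenko--Pastur equation says that $b$ is the typical value of the reciprocal of the Sherman--Morrison denominator, so the exchange has conditional mean zero to leading order.

Deleting one column from $R$ itself changes $\u^\top R\u$ by roughly $\Psi^2$. A martingale with $N$ increments of that size gives only $\sqrt N\Psi^2$, which is useless for $\eta\ll N^{-1/2}$ in the bulk. In \eqref{eq:intro-G} the unrevealed columns regularize the resolvent, because $\gamma=-\Im b$ is positive. At step $k$ the effective spectral scale is $\eta_k\asymp\eta+(1-k/N)\gamma$, and the increment has size $\psi_k^2=\gamma/(N\eta_k)$. These sizes satisfy
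\[
 \sum_k\psi_k^2=O(\log N),\qquad \max_k\psi_k=O(\Psi),
\]
and this is the source of the optimal error.

Three further observations complete the argument. First, the error in $N^{-1}\Tr\Sigma G_k$ satisfies a linear recursion. By the Ward identity its growth factor is at most $1+\psi_k^2=\eta_{k-1}/\eta_k$, up to negligible terms, and this is exactly the growth factor of the target error $1/(N\eta_k)$. The averaged law therefore needs no separate theory. Second, the Gram and off-diagonal blocks are handled by letting the test vector depend on $k$. Third, the regularization in \eqref{eq:intro-G} is weak in directions where $\Sigma$ is small, while the norm in \eqref{eq:intro-qf} is unweighted. A matrix Chernoff bound shows that $K$ is small in those directions as well, which is enough because $z$ stays away from zero.

\subsection{Related work}

\emph{Local laws for covariance matrices.}
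For independent entries, see \cite{PY14,BEKYY14,KY17}. The model and the theorem considered here are those of \cite{FMPW26,MM26}. From \cite{MM26} we also borrow the device of working first where $N\eta\Im\tm\ge N^\eps$ and reaching the remaining points by monotonicity. The theorem is an input to the proof of edge universality in \cite{CL26}.

\emph{Flows without a comparison step.}
Henheik and Knowles \cite{HK26} introduced a characteristic flow driven by jumps, which ends at the desired ensemble and so leaves no Gaussian component to remove. The work closest to ours is that of Ma, Yu and Zhou \cite{MYZ26}, who adapt this idea to covariance matrices. They resample whole columns along a continuous-time interpolation from the equivalent matrix to the resolvent, and they cancel the leading drift with the rank-one resolvent identity. This gives an anisotropic law for $R$ near the rightmost edge, in a model that allows larger fluctuations of $\|\x_i\|_2$ than \eqref{eq:intro-qf} does. Their averaged law is proved beforehand, by averaging centered quadratic forms and using the stability of a scalar equation. We use the same rank-one cancellation. The main simplification is that one finite recursion gives both laws, so that the separate averaged theory disappears together with the jump process. The recursion also reaches the bulk, the other edges and all blocks of the linearization.

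\emph{Characteristics.}
The method goes back to \cite{MP67,Pas72}. Its use for local laws was developed in \cite{HL19,vSW19,AH20}, and the zig-zag strategy followed in \cite{MM26} originates in \cite{CES24}. Stopping the evolution when an a priori bound fails, and bounding a Gr\"onwall coefficient by the Ward identity, are standard in this literature. Section~\ref{sec:averaged} is a discrete version of that argument.

\emph{Adding one column at a time.}
Marchenko and Pastur \cite{MP67} already derived their global law by adding rank-one terms successively and solving the resulting first-order equation along characteristics. Rank-one updates with a moving real spectral parameter underlie the barrier method \cite{BSS12,SV13,CT18} for extreme eigenvalues. Martingale decompositions over columns are a basic tool in \cite{BS10}.

\subsection{Organization}

Section~\ref{sec:main} gives the hypotheses and the theorem. Section~\ref{sec:prelim} collects elementary estimates and sets up the recursion. Section~\ref{sec:ward} derives the a priori bounds for one step. Sections~\ref{sec:averaged} and~\ref{sec:aniso} sum the steps for the trace and for a quadratic form, and Section~\ref{sec:proof} concludes.

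\section{Model and main results}\label{sec:main}

\subsection{Notation and stochastic domination}\label{sec:notation}

We write $A^\top$ for the transpose and $A^*$ for the adjoint, and set $\Im A=(A-A^*)/2i$. The symbol $\preceq$ is the semidefinite order, and a scalar added to a matrix means that multiple of the identity. The norms $\|\cdot\|_2$, $\|\cdot\|_\op$, $\|\cdot\|_F$ are the Euclidean, operator and Frobenius norms. Positive constants $c,C$ depend only on the constants in the hypotheses, and $N$ is assumed large throughout.

\begin{defi}[Stochastic domination]
An event has \emph{overwhelming probability} if, for each $D>0$, it fails with probability at most $C_DN^{-D}$. We write $\xi\prec\zeta$, or $\xi=\Oprec(\zeta)$, if for each fixed $\delta>0$ the event $|\xi|\le N^\delta\zeta$ has overwhelming probability. The constants are required to be uniform in all parameters, such as $z$, the column index and the test vectors. We say that $\xi\prec\zeta$ \emph{on $\Omega$} if $\1_\Omega\,\xi\prec\zeta$.
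\end{defi}

By a union bound, such estimates may be multiplied and may be summed over polynomially many indices.

\subsection{Assumptions}

\begin{assumption}[Dimensions and covariance]\label{ass:1}
We have $n\le CN$, $\|\Sigma\|_\op\le C$ and $\Tr\Sigma\ge cN$.
\end{assumption}

In particular $n\asymp N$ and $\|\Sigma\|_\op\asymp1$.

\begin{assumption}[Quadratic-form concentration]\label{ass:2}
The columns $\x_i\in\R^n$ are independent, with $\E\x_i=0$ and $\E\x_i\x_i^\top=\Sigma$. For each $\ell\ge1$ there is a constant $C_\ell$ with $\max_i\E\|\x_i\|_2^\ell\le n^{C_\ell}$. Uniformly in $i$ and in deterministic $A\in\C^{n\times n}$,
\begin{equation}\label{eq:qf}
 \x_i^\top A\x_i-\Tr\Sigma A\prec\|A\|_F.
\end{equation}
\end{assumption}

\subsection{The deformed Marchenko--Pastur law}

Denote the eigenvalues of $\Sigma$ by $\sigma_1,\ldots,\sigma_n$. For $z=E+i\eta$ in the upper half-plane $\C_+$, the equation
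\begin{equation}\label{eq:MP}
 z=-\frac1{\tm(z)}+\frac1N\sum_{\alpha=1}^n\frac{\sigma_\alpha}{1+\sigma_\alpha\tm(z)}
\end{equation}
has exactly one solution $\tm(z)\in\C_+$, and $\tm$ is the Stieltjes transform of a probability measure $\widetilde\mu_0$ on $[0,\infty)$ \cite{MP67,SB95}. We define $\Pi$ and $\Psi$ by \eqref{eq:Pi-Psi}.

\begin{defi}[Admissible domain]\label{def:domain}
A set $\bD\subset\{z:0<\Im z\le1\}$, possibly depending on $N$, is \emph{admissible} if
\begin{enumerate}
\item[(a)] with each point $E+i\eta$ it contains the segment from that point to $E+i$;
\item[(b)] its points satisfy $c\le|z|\le C$, $c\le|\tm(z)|\le C$ and $\min_\alpha|1+\sigma_\alpha\tm(z)|\ge c$.
\end{enumerate}
\end{defi}

\subsection{Main theorem}

Let $Y=N^{-1/2}X$ and $\widetilde R(z)=(\widetilde K-z)^{-1}$, and define
\[
 \cL(z)=\begin{pmatrix}-zI_n&Y\\ Y^\top&-I_N\end{pmatrix},\qquad
 \cM(z)=\diag\big(\Pi(z),\,z\tm(z)I_N\big).
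\]
Direct multiplication shows that
\begin{equation}\label{eq:block}
 \cL(z)^{-1}=\begin{pmatrix}R&RY\\ Y^\top R&Y^\top RY-I_N\end{pmatrix},\qquad Y^\top RY-I_N=z\widetilde R.
\end{equation}

\begin{theorem}[Anisotropic local law]\label{thm:main}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold and let $\bD$ be admissible. For all $\eps,D>0$ there is a constant $C_{\eps,D}$ such that, for any deterministic unit vectors $U,V\in\C^{n+N}$,
\begin{equation}\label{eq:main}
 \P\bigg(\sup_{z\in\bD}\frac{|U^*(\cL(z)^{-1}-\cM(z))V|}{\Psi(z)}>N^\eps\bigg)\le C_{\eps,D}N^{-D}.
\end{equation}
In particular, uniformly in $z\in\bD$ and in deterministic unit vectors $\u,\bv\in\C^n$ and $\widetilde\u,\widetilde\bv\in\C^N$,
\begin{equation}\label{eq:main-blocks}
 \u^*(R(z)-\Pi(z))\bv\prec\Psi(z),\qquad
 \widetilde\u^*(\widetilde R(z)-\tm(z))\widetilde\bv\prec\Psi(z).
\end{equation}
\end{theorem}

\begin{remark}[Relation to \cite{MM26}]
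Assumption~\ref{ass:2} is the same as in \cite{MM26}. Their first assumption requires a positive fraction of the $\sigma_\alpha$ to be bounded below, and it implies Assumption~\ref{ass:1}. Their $\tau$-regular domains are the admissible domains that also satisfy $\eta\ge N^{-1+\tau}$, $\Re z\ge c$, a square-root estimate on $\Im\tm$, and a stability condition on \eqref{eq:MP}. We use none of these four conditions. Hence Theorem~\ref{thm:main} implies \cite[Theorem~2.4]{MM26} in full, and with it the delocalization bound and the examples given there. As in that paper, domains that approach the origin are not covered.
\end{remark}

\section{Notation and preliminaries}\label{sec:prelim}

Assumptions~\ref{ass:1} and~\ref{ass:2} are in force from now on, and $\bD$ is admissible. Let $\cF_k=\sigma(\x_1,\ldots,\x_k)$, let $\E_k=\E[\,\cdot\,|\cF_{k-1}]$, and put $\Lambda=\log N$.

\subsection{Basic estimates}

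For $z\in\C_+$ set
\[
 b=-z\tm(z),\qquad \gamma=-\Im b,\qquad s_0=N^{-1}\Tr\Sigma\Pi.
\]
Since $z\tm(z)=-1+\int\lambda(\lambda-z)^{-1}\,d\widetilde\mu_0(\lambda)$, we have $\gamma\ge0$. Suppose that $B$ is real symmetric and $t\ge0$. Then $B+tb\Sigma-z$ has imaginary part $-(\eta+t\gamma\Sigma)$. Its inverse $G$ therefore exists, satisfies $G^\top=G$ and $\|G\|_\op\le\eta^{-1}$, and obeys the Ward identity
\begin{equation}\label{eq:ward}
 \Im G=G^*(\eta+t\gamma\Sigma)G.
\end{equation}
This applies in particular to $\Pi=(b\Sigma-z)^{-1}$.

\begin{lemma}[Deterministic estimates]\label{lem:det}
For $z\in\bD$,
\[
 b=\frac1{1+s_0},\qquad \gamma=|b|^2\Im s_0,\qquad |b|\asymp1,\qquad
 c\eta\le\gamma\le C\Im\tm\le C,\qquad \|\Im\Pi\|_\op\le C\gamma.
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:MP} reads $z=-1/\tm-zs_0$. This gives the first identity, whose imaginary part is the second. By admissibility, $|b|\asymp1$ and both $\Pi$ and $\Pi^{-1}$ have bounded norm. Hence \eqref{eq:ward} gives $c\eta\preceq\Im\Pi\preceq C(\eta+\gamma)$. The lower bound and $\Tr\Sigma\ge cN$ yield $\gamma\ge c\eta$, and the bound on $\Im\Pi$ follows. Finally, the imaginary part of \eqref{eq:MP} shows that $\eta|\tm|^2\le\Im\tm$, so $\gamma=E\Im\tm+\eta\Re\tm\le C\Im\tm$.
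\end{proof}

\begin{lemma}[Martingale estimate]\label{lem:mart}
For $1\le k\le N$, let $A_k\in\C^{n\times n}$ and $\a_k\in\C^n$ be $\cF_{k-1}$-measurable, with $\|A_k\|_F+\|\a_k\|_2\le\alpha_k$ for a deterministic $\alpha_k$. Then $d_k=\x_k^\top A_k\x_k-\Tr\Sigma A_k+\a_k^\top\x_k$ satisfies
\[
 d_k\prec\alpha_k,\qquad \sum_{j\le k}d_j\prec\Big(\sum_{j\le k}\alpha_j^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $A_k,\a_k$ are deterministic and $\alpha_k=1$. Applying \eqref{eq:qf} to $A_k$ and to $\bar\a_k\a_k^\top$ gives $d_k\prec1$. Also $|d_k|\le C(N+\|\x_k\|_2^2)$ has polynomially bounded moments. By Cauchy--Schwarz on the exceptional event, $\|d_k\|_{L^\ell}\le C_{\ell,\delta}N^\delta$ for all fixed $\ell\ge2$ and $\delta>0$. In general, conditioning on $\cF_{k-1}$ gives $\E_kd_k=0$ and $\|d_k\|_{L^\ell}\le C_{\ell,\delta}N^\delta\alpha_k$. The inequalities of Burkholder \cite{Bur73} and Minkowski state that
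\[
 \Big\|\sum_{j\le k}d_j\Big\|_{L^\ell}\le C_\ell\Big\|\Big(\sum_{j\le k}|d_j|^2\Big)^{1/2}\Big\|_{L^\ell}
 \le C_\ell\Big(\sum_{j\le k}\|d_j\|_{L^\ell}^2\Big)^{1/2}.
\]
Both claims now follow from Markov's inequality.
\end{proof}

\begin{lemma}[Comparison of $K$ with $\Sigma$]\label{lem:norm}
With overwhelming probability, $K\preceq\Lambda(\Sigma+N^{-1/4})$.
\end{lemma}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem~1.1]{Tro12} in the following form. If $P_i\succeq0$ are independent $n\times n$ matrices with $\|P_i\|_\op\le L$ and $\sum_i\E P_i\preceq I_n$, then
\[
 \P\Big(\Big\|\sum_iP_i\Big\|_\op\ge t\Big)\le n(e/t)^{t/L}\qquad\text{for }t\ge e.
\]
Let $T=(\Sigma+N^{-1/4})^{-1/2}$. Then $T\Sigma T\preceq I_n$ and $\|T^2\|_F\le CN^{3/4}$. By \eqref{eq:qf} with $A=T^2$, there is a constant $L$ such that $\max_i\|T\x_i\|_2^2\le LN$ with overwhelming probability. On that event $TKT=\sum_iP_i$, where
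\[
 P_i=N^{-1}T\x_i\x_i^\top T\,\1\{\|T\x_i\|_2^2\le LN\}.
\]
Take $t=\Lambda$. The resulting bound $nN^{-(\log\log N-1)/L}$ decays faster than any power of $N$.
\end{proof}

\subsection{The discrete characteristic}

Fix $z\in\bD$ and a real unit vector $U=(\u,\bv)\in\R^n\times\R^N$, with $\bv=(v_1,\ldots,v_N)$. Put $K_k=N^{-1}\sum_{i\le k}\x_i\x_i^\top$ and $t_k=1-k/N$, and define
\[
 G_k=(K_k+t_kb\Sigma-z)^{-1}\quad(0\le k\le N),\qquad
 H_k=(K_{k-1}+t_kb\Sigma-z)^{-1}\quad(1\le k\le N).
\]
Note that $H_k$ is $\cF_{k-1}$-measurable. With $\w_k=\u+N^{-1/2}\sum_{i\le k}v_i\x_i$, the two quantities that we follow are
\begin{equation}\label{eq:observables}
 s_k=N^{-1}\Tr\Sigma G_k,\qquad
 f_k=\w_k^\top G_k\w_k-\sum_{i\le k}v_i^2-b\sum_{i>k}v_i^2.
\end{equation}
Since $G_0=\Pi$, this agrees with the earlier definition of $s_0$. By \eqref{eq:block} and Lemma~\ref{lem:det},
\begin{equation}\label{eq:endpoints}
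 f_N=U^\top\cL(z)^{-1}U,\qquad f_0=U^\top\cM(z)U,\qquad \Im f_0\le C\gamma.
\end{equation}

The increments of $s_k$ and $f_k$ have the same form.

\begin{lemma}[One-column identities]\label{lem:step}
Abbreviate $H=H_k$ and $\w=\w_{k-1}$, and set
\[
 q_k=N^{-1}\x_k^\top H\x_k,\qquad p_k=N^{-2}\x_k^\top H\Sigma H\x_k,\qquad
 r_k=(N^{-1/2}\x_k^\top H\w-v_k)^2.
\]
Then $1+q_k\ne0$ and, with $\cE_k=-b^2N^{-2}H\Sigma H\Sigma G_{k-1}$,
\begin{align}
 s_k-s_{k-1}&=-\frac{p_k}{1+q_k}+b\,\E_kp_k+N^{-1}\Tr\Sigma\cE_k,\label{eq:ds}\\
 f_k-f_{k-1}&=-\frac{r_k}{1+q_k}+b\,\E_kr_k+\w^\top\cE_k\w.\label{eq:df}
\end{align}
\end{lemma}

\begin{proof}
Let $\y=N^{-1/2}\x_k$. We have $G_k^{-1}=H^{-1}+\y\y^\top$, so $1+q_k=\det H/\det G_k\ne0$. We also have $G_{k-1}^{-1}=H^{-1}+b\Sigma/N$. The Sherman--Morrison formula and the resolvent identity give
\begin{equation}\label{eq:SM}
 G_k-H=-\frac{H\y\y^\top H}{1+q_k},\qquad
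 H-G_{k-1}=\frac bNH\Sigma G_{k-1}=\frac bNH\Sigma H+\cE_k.
\end{equation}
Adding these and applying $N^{-1}\Tr\Sigma(\cdot)$ proves \eqref{eq:ds}. The first formula in \eqref{eq:SM} also gives
\[
 \w^\top G_k\w=\w^\top H\w-\frac{(\y^\top H\w)^2}{1+q_k},\qquad
 \y^\top G_k\w=\frac{\y^\top H\w}{1+q_k},\qquad
 \y^\top G_k\y=1-\frac1{1+q_k}.
\]
As $\w_k=\w+v_k\y$, it follows that $\w_k^\top G_k\w_k-v_k^2=\w^\top H\w-r_k/(1+q_k)$. Therefore
\[
 f_k-f_{k-1}=-\frac{r_k}{1+q_k}+\w^\top(H-G_{k-1})\w+bv_k^2.
\]
This is \eqref{eq:df}, because $\E_kr_k=N^{-1}\w^\top H\Sigma H\w+v_k^2$.
\end{proof}

\subsection{Control parameters and the induction}

Fix $\eps\in(0,1)$ and let
\[
 \bD_\eps=\{z\in\bD:N\eta\gamma\ge N^\eps\}.
\]
Theorem~\ref{thm:main} will be deduced from the following statement at a single point $z$.

\begin{theorem}\label{thm:pointwise}
Uniformly in $z\in\bD_\eps$ and in real unit vectors $U$,
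\[
 s_N-s_0\prec\frac1{N\eta},\qquad f_N-f_0\prec\sqrt{\frac\gamma{N\eta}}.
\]
\end{theorem}

Until this is proved we assume $z\in\bD_\eps$. For $0\le k\le N$ define
\[
 \eta_k=\frac\eta{\|\Sigma\|_\op}+t_k\gamma,\qquad
 \theta_k=\frac1{N\eta_k},\qquad \psi_k=\sqrt{\gamma\theta_k}.
\]
The sequences $\theta_k$ and $\psi_k$ increase with $k$. From $\eta_{k-1}-\eta_k=\gamma/N$ and $c\eta\le\eta_k\le C\gamma\le C$ we get
\begin{equation}\label{eq:scales}
 \theta_k=(1+\psi_k^2)\theta_{k-1},\qquad
 \frac cN\le\psi_k^2\le C\theta_k,\qquad
 \frac{\theta_k}{\psi_k}=\frac{\psi_k}\gamma=\frac1{\sqrt{N\eta_k\gamma}}\le CN^{-\eps/2}.
\end{equation}
In particular $\theta_k\le\psi_k\le CN^{-\eps/2}$, and
\begin{equation}\label{eq:sum}
 \sum_{k=1}^N\psi_k^2\le2\sum_{k=1}^N\log(1+\psi_k^2)=2\log\frac{\theta_N}{\theta_0}\le C\Lambda.
\end{equation}

Call an index $k$ \emph{good} if
\begin{equation}\label{eq:good}
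 K_k\preceq\Lambda(\Sigma+N^{-1/4}),\qquad |s_k-s_0|\le\psi_k,\qquad |f_k-f_0|\le\gamma.
\end{equation}
Let $\Omega_k\in\cF_{k-1}$ be the event that $0,\ldots,k-1$ are all good. These events decrease with $k$, and $\Omega_1$ always occurs. We will show that on $\Omega_k$ the last two bounds in \eqref{eq:good} hold at $k$ with a power of $N$ to spare.

We apply Lemma~\ref{lem:mart} to coefficients whose bounds are known only on $\Omega_j$. To do so, we multiply the $j$-th coefficients by $\1_{\Omega_j}$. This keeps them $\cF_{j-1}$-measurable, and on $\Omega_k$ it changes no term with $j\le k$.

\section{The Ward estimates}\label{sec:ward}

Since $\eta+t\gamma\Sigma\succeq\eta_k\Sigma$ for $t\ge t_k$, the identity \eqref{eq:ward} gives
\begin{equation}\label{eq:ward-k}
 \eta_k\|\Sigma^{1/2}G\a\|_2^2\le\Im\a^*G\a\qquad\text{for }G\in\{G_{k-1},H_k\},\ \a\in\C^n.
\end{equation}
The next lemma removes the weight $\Sigma^{1/2}$ at a logarithmic cost.

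\begin{lemma}[Resolvent bounds]\label{lem:ward}
On $\Omega_k$, for $G\in\{G_{k-1},H_k\}$,
\[
 N^{-1}\|G\|_\op\le C\Lambda\theta_k,\qquad
 N^{-1}\|G\|_F\le C\Lambda\psi_k,\qquad
 N^{-1/2}\|G\w_{k-1}\|_2\le C\Lambda\psi_k.
\]
\end{lemma}

\begin{proof}
We have $H_k=(I-bN^{-1}G_{k-1}\Sigma)^{-1}G_{k-1}$ and $\|bN^{-1}G_{k-1}\Sigma\|_\op\le C/(N\eta)\le1/2$. So it suffices to treat $G=G_{k-1}$.

Let $\a\in\C^n$ and $\g=G\a$. Then $z\|\g\|_2^2=\g^*(K_{k-1}+t_{k-1}b\Sigma)\g-\g^*\a$. Since $k-1$ is good,
\[
 |z|\,\|\g\|_2^2\le C\Lambda\|\Sigma^{1/2}\g\|_2^2+\Lambda N^{-1/4}\|\g\|_2^2+\|\g\|_2\|\a\|_2.
\]
Using $|z|\ge c$ and then \eqref{eq:ward-k}, we obtain
\begin{equation}\label{eq:unweighted}
 \|G\a\|_2^2\le C\|\a\|_2^2+C\Lambda\|\Sigma^{1/2}G\a\|_2^2
 \le C\|\a\|_2^2+\frac{C\Lambda}{\eta_k}\Im\a^*G\a.
\end{equation}
All three bounds come from this inequality.

The supremum over unit vectors gives $\|G\|_\op^2\le C+C\Lambda\|G\|_\op/\eta_k$. As $\eta_k\le C$, the first bound follows.

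Next, $\Im s_{k-1}\le\Im s_0+\psi_{k-1}\le C\gamma$. Summing \eqref{eq:unweighted} over the columns $\a$ of $\Sigma^{1/2}$, and using $N\psi_k^2=\gamma/\eta_k\ge c$, we find
\[
 \|\Sigma^{1/2}G\|_F^2=\|G\Sigma^{1/2}\|_F^2\le CN+C\Lambda N\gamma/\eta_k\le C\Lambda N^2\psi_k^2.
\]
Summing the first inequality of \eqref{eq:unweighted} over the standard basis now gives the second bound.

Finally take the real vector $\a=\w_{k-1}$. It satisfies $\|\a\|_2\le1+\|K_{k-1}\|_\op^{1/2}\le C\Lambda^{1/2}$. By \eqref{eq:observables}, \eqref{eq:endpoints} and \eqref{eq:good}, we have $\Im\a^*G\a\le\Im f_{k-1}\le C\gamma$. Thus $\|G\a\|_2^2\le C\Lambda(1+\gamma/\eta_k)\le C\Lambda N\psi_k^2$.
\end{proof}

\begin{lemma}[Denominator and remainders]\label{lem:denominator}
On $\Omega_k$,
\begin{gather}
 q_k-\E_kq_k\prec\psi_k,\qquad \E_kq_k-s_{k-1}\prec\psi_k^2,\label{eq:q}\\
 b-\frac1{1+q_k}=b^2(q_k-s_0)+\Oprec(\psi_k^2)=\Oprec(\psi_k),\label{eq:denominator}\\
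 |N^{-1}\Tr\Sigma\cE_k|+|\w_{k-1}^\top\cE_k\w_{k-1}|\prec\theta_k\psi_k^2.\label{eq:remainder}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:q} is Lemma~\ref{lem:mart} with $A_k=N^{-1}H_k$. For the second, \eqref{eq:SM} gives
\[
 |\E_kq_k-s_{k-1}|=N^{-2}|b\Tr\Sigma H_k\Sigma G_{k-1}|\le CN^{-2}\|H_k\|_F\|G_{k-1}\|_F\prec\psi_k^2.
\]
Since $|s_{k-1}-s_0|\le\psi_k$, we conclude that $q_k-s_0\prec\psi_k\le CN^{-\eps/2}$. Expanding $(1+q_k)^{-1}=b\,(1+b(q_k-s_0))^{-1}$ proves \eqref{eq:denominator}. The left side of \eqref{eq:remainder} is at most
\[
 CN^{-1}\|H_k\|_\op\big(N^{-2}\|H_k\|_F\|G_{k-1}\|_F+N^{-1}\|H_k\w_{k-1}\|_2\|G_{k-1}\w_{k-1}\|_2\big),
\]
and Lemma~\ref{lem:ward} applies to each factor.
\end{proof}

\section{The averaged estimate}\label{sec:averaged}

\begin{proposition}[Averaged estimate]\label{prop:averaged}
On $\Omega_k$ we have $s_k-s_0\prec\theta_k$.
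\end{proposition}

\begin{proof}
Write $e_k=s_k-s_0$ and $\beta_k=b^2\,\E_kp_k=b^2N^{-2}\Tr(\Sigma^{1/2}H_k\Sigma^{1/2})^2$. We work on $\Omega_k$.

\medskip\noindent\emph{Step 1: a linear recursion.}
Lemma~\ref{lem:ward} gives $\|N^{-2}H_k\Sigma H_k\|_F\le C\Lambda^2\theta_k\psi_k$ and $|\beta_k|\le C\Lambda^2\psi_k^2$. In particular $p_k-\E_kp_k\prec\theta_k\psi_k$ by Lemma~\ref{lem:mart}. By \eqref{eq:denominator} and $\psi_k^2\le C\theta_k$,
\begin{align*}
 -\frac{p_k}{1+q_k}+b\,\E_kp_k
 &=-\frac{p_k-\E_kp_k}{1+q_k}+\Big(b-\frac1{1+q_k}\Big)\E_kp_k\\
 &=-b(p_k-\E_kp_k)+\beta_k(q_k-s_0)+\Oprec(\theta_k\psi_k^2).
\end{align*}
By \eqref{eq:q}, $q_k-s_0=(q_k-\E_kq_k)+e_{k-1}+\Oprec(\psi_k^2)$. Hence \eqref{eq:ds} and \eqref{eq:remainder} give
\begin{equation}\label{eq:recursion}
 e_k-e_{k-1}=\beta_ke_{k-1}+d_k+\Oprec(\theta_k\psi_k^2),\qquad
 d_k=-b(p_k-\E_kp_k)+\beta_k(q_k-\E_kq_k).
\end{equation}
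The term $d_k$ is the centered quadratic form in $\x_k$ with the $\cF_{k-1}$-measurable matrix $-bN^{-2}H_k\Sigma H_k+\beta_kN^{-1}H_k$. This matrix has Frobenius norm at most $C\Lambda^3\theta_k\psi_k$. By Lemma~\ref{lem:mart} and \eqref{eq:sum},
\begin{equation}\label{eq:noise}
 \sum_{j\le k}d_j\prec\Big(\sum_{j\le k}\theta_j^2\psi_j^2\Big)^{1/2}\prec\theta_k,
 \qquad \sum_{j\le k}\theta_j\psi_j^2\prec\theta_k.
\end{equation}

\medskip\noindent\emph{Step 2: the growth factor.}
Here no constant may be lost. Sum \eqref{eq:ward-k} for $H_k$ over the columns of $\Sigma^{1/2}$, and recall that $|b|^2\Im s_0=\gamma$. This gives
\[
 |\beta_k|\le|b|^2N^{-2}\|\Sigma^{1/2}H_k\Sigma^{1/2}\|_F^2
 \le\theta_k|b|^2\Im\E_kq_k
 \le\psi_k^2+C\theta_k|\E_kq_k-s_0|.
\]
We have $\E_kq_k-s_0\prec\psi_k$ by \eqref{eq:q}, and $|e_{k-1}|\le\psi_k$. Therefore
\begin{equation}\label{eq:growth}
 |\beta_ke_{k-1}|\le\psi_k^2|e_{k-1}|+\Oprec(\theta_k\psi_k^2).
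\end{equation}

\medskip\noindent\emph{Step 3: Gr\"onwall's argument.}
Fix $\delta>0$ and put $S_j=\sum_{i=1}^j\psi_i^2|e_{i-1}|$, with $S_0=0$. Sum \eqref{eq:recursion}, starting from $e_0=0$, and use \eqref{eq:noise} and \eqref{eq:growth}. With overwhelming probability, if $\Omega_k$ occurs then
\[
 |e_j|\le S_j+N^\delta\theta_j\qquad\text{for all }0\le j\le k.
\]
Consequently $S_j\le(1+\psi_j^2)S_{j-1}+N^\delta\psi_j^2\theta_{j-1}$ for $1\le j\le k$. Dividing by $\theta_j=(1+\psi_j^2)\theta_{j-1}$ gives
\[
 \frac{S_j}{\theta_j}\le\frac{S_{j-1}}{\theta_{j-1}}+N^\delta\psi_j^2.
\]
By \eqref{eq:sum}, $S_k\le C\Lambda N^\delta\theta_k$. The same bound then holds for $|e_k|$, and $\delta$ was arbitrary.
\end{proof}

\section{The anisotropic estimate}\label{sec:aniso}

For $f_k$ the first-order bound on the denominator is enough.

\begin{proposition}[Anisotropic estimate]\label{prop:aniso}
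On $\Omega_k$ we have $f_k-f_0\prec\psi_k$.
\end{proposition}

\begin{proof}
Let $\g=N^{-1/2}H_k\w_{k-1}$, so that $r_k=(\g^\top\x_k-v_k)^2$ and $\|\g\|_2\le C\Lambda\psi_k$ on $\Omega_k$. Then $r_k-\E_kr_k$ has the form treated in Lemma~\ref{lem:mart}, with
\[
 A_k=\g\g^\top,\qquad \a_k=-2v_k\g,\qquad \alpha_k=C\Lambda^2\psi_k(\psi_k+|v_k|).
\]
Since $\E_kr_k=\g^\top\Sigma\g+v_k^2$, it follows that $r_k\prec\psi_k^2+v_k^2$ on $\Omega_k$. By \eqref{eq:df}, \eqref{eq:denominator}, \eqref{eq:remainder} and $\theta_k\le\psi_k$, on the same event
\begin{align*}
 f_k-f_{k-1}&=-b(r_k-\E_kr_k)+\Big(b-\frac1{1+q_k}\Big)r_k+\w_{k-1}^\top\cE_k\w_{k-1}\\
 &=-b(r_k-\E_kr_k)+\Oprec\big(\psi_k(\psi_k^2+v_k^2)\big).
\end{align*}
We sum these increments and apply Lemma~\ref{lem:mart}. On $\Omega_k$,
\[
 f_k-f_0\prec\Big(\sum_{j\le k}\psi_j^2(\psi_j^2+v_j^2)\Big)^{1/2}+\sum_{j\le k}\psi_j(\psi_j^2+v_j^2)\prec\psi_k,
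\]
because $\psi_j\le\psi_k$ and $\sum_j(\psi_j^2+v_j^2)\le C\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Combine Lemma~\ref{lem:norm}, Propositions~\ref{prop:averaged} and~\ref{prop:aniso}, the last relation in \eqref{eq:scales}, and a union bound over $k$. With overwhelming probability, every $k$ for which $\Omega_k$ occurs satisfies
\[
 K_k\preceq K\preceq\Lambda(\Sigma+N^{-1/4}),\qquad
 |s_k-s_0|\le N^{\eps/4}\theta_k\le\psi_k,\qquad
 |f_k-f_0|\le N^{\eps/4}\psi_k\le\gamma,
\]
and is therefore good. By induction on $k$, the event $\Omega_N$ has overwhelming probability. The theorem is now the case $k=N$ of the two propositions.
\end{proof}

It remains to pass from one point of $\bD_\eps$ to all points of $\bD$ at once. If $F$ is holomorphic on $\C_+$ with $\Im F\ge0$, the Schwarz--Pick lemma states that
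\[
 |F(z)-F(z')|^2\le\rho^2\,\Im F(z)\,\Im F(z'),\qquad \rho=\frac{|z-z'|}{\sqrt{\Im z\,\Im z'}}.
\]
Inserting $\Im F(z)\le\Im F(z')+|F(z)-F(z')|$ and solving the quadratic inequality, we obtain
\begin{equation}\label{eq:pick}
 |F(z)-F(z')|\le(\rho+\rho^2)\Im F(z').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $\cL^{-1}-\cM$ equals its transpose. After splitting $U$ and $V$ into real and imaginary parts and polarizing, we may assume that $U=V$ is a real unit vector. Put $\Delta(z)=|f_N(z)-f_0(z)|$. The functions
\[
 f_N(z)=\w_N^\top R(z)\w_N-\|\bv\|_2^2,\qquad f_0(z)=\u^\top\Pi(z)\u+z\tm(z)\|\bv\|_2^2
\]
are holomorphic on $\C_+$ with nonnegative imaginary part. Apply \eqref{eq:pick} to both and use \eqref{eq:endpoints}. For any $z\in\C_+$ and $z'\in\bD$,
\begin{equation}\label{eq:transfer}
 \Delta(z')\le\gamma(z')\quad\Longrightarrow\quad
 \Delta(z)\le\Delta(z')+C(\rho+\rho^2)\gamma(z').
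\end{equation}
Fix $\eps\in(0,1)$ and write $\psi(z)=\sqrt{\gamma(z)/(N\eta)}$. By Lemma~\ref{lem:det}, $cN^{-1/2}\le\psi\le C\Psi$ on $\bD$. On $\bD_\eps$ we also have $\psi\le N^{-\eps/2}\gamma$ and $\eta\ge N^{-1}$.

\medskip\noindent\emph{Points of $\bD_\eps$.}
Choose an $N^{-2}$-net in $\bD_\eps$ with $O(N^4)$ points. By Theorem~\ref{thm:pointwise}, with overwhelming probability $\Delta\le N^{\eps/4}\psi\le\gamma$ at every point of the net. The rest of the proof is deterministic on this event. Given $z\in\bD_\eps$, take a net point $z'$ within $N^{-2}$ of $z$, so that $\rho\le N^{-1}$. Applying \eqref{eq:pick} to the function $z\tm(z)$ shows that $\gamma(z')\asymp\gamma(z)$, and hence $\psi(z')\asymp\psi(z)$. Then \eqref{eq:transfer} gives
\begin{equation}\label{eq:on-Deps}
 \Delta(z)\le CN^{\eps/4}\psi(z)\le\gamma(z)\qquad\text{for all }z\in\bD_\eps.
\end{equation}

\medskip\noindent\emph{The remaining points.}
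Let $z=E+i\eta\in\bD\setminus\bD_\eps$. The segment from $z$ to $E+i$ lies in $\bD$, and $N\gamma(E+i)\ge cN>N^\eps$. By continuity, the segment contains a point $z'=E+i\eta'$ with $N\eta'\gamma(z')=N^\eps$. This point belongs to $\bD_\eps$, and $\rho+\rho^2\le2\eta'/\eta$. By \eqref{eq:on-Deps} and \eqref{eq:transfer},
\[
 \Delta(z)\le C\,\frac{\eta'}\eta\,\gamma(z')=\frac{CN^\eps}{N\eta}.
\]

Thus $\sup_{\bD}\Delta/\Psi\le CN^\eps$ with overwhelming probability. Since $\eps\in(0,1)$ was arbitrary, \eqref{eq:main} follows. The bounds \eqref{eq:main-blocks} are its diagonal blocks, by \eqref{eq:block} and $|z|\ge c$.
\end{proof}

\end{document}
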